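# PT Symmetry and Two-Dimensional QCD: Complex Eigenvalues at Every Nonzero Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional SU(3) gauge theory with heavy thermal quarks reduces to a PT-symmetric Hamiltonian on the gauge group. Numerical studies of its lowest levels have suggested that the spectrum is real over a range of the chemical potential μ. We prove that this range is the single point μ = 0. For every value of the coupling and every μ ≠ 0 there are infinitely many non-real eigenvalues. The proof rests on an explicit asymptotic formula for the tunnelling amplitude between a large representation and its conjugate. Resonances can give the forward and backward amplitudes opposite signs, however small μ is. We also prove that, for every μ, the imaginary parts of all eigenvalues tend to zero at high energy.

## 1 PT symmetry and an open question in finite-density QCD

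The eigenvalues of a PT-symmetric Hamiltonian are real or occur in conjugate pairs. The symmetry is called unbroken when all of them are real, as in the oscillators of Bender and Boettcher [1]. Finite-density QCD has a symmetry of this type, and its realization bears on the sign problem.

Ogilvie and Meisinger [2] showed that heavy quarks in 1+1 dimensions, at inverse temperature β, are described by

$$H=\frac{g^2\beta}{2}C_2-h_F\beta\left[e^{\beta\mu}\,{\rm Tr}_FP+e^{-\beta\mu}\,{\rm Tr}_FP^{+}\right].\tag{1}$$

This operator acts on class functions of the Polyakov loop $P\in{\rm SU}(3)$. Here $C_2$ is the quadratic Casimir operator, and $h_F>0$ for quarks with thermal boundary conditions. By diagonalizing finite truncations, they concluded that the eigenvalues are real for a range of μ.

Later work [3, 4] divided the parameter space of such models into three regions. In region I all eigenvalues are real, and a similarity transformation to a Hermitian operator is expected to remove the sign problem. In region II some excited levels are complex, and in region III the lowest level is complex. Complex masses have since been studied for static lattice quarks [5] and in scalar models [6]. The evidence for (1) concerns only low-lying levels, and to our knowledge the extent of region I has not been determined. We will prove the following.

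*For every $h_F>0$ and real μ, the spectrum of $H$ is real if and only if $\mu=0$. If $\mu\neq0$, there is a constant $c>0$ such that, for all large Λ, at least $c\Lambda^{3/4}$ non-real eigenvalues have real part below Λ. In particular, $H$ is not similar to a Hermitian operator for any $\mu\ne0$.*

Fragile PT symmetry is known in other settings. A non-Hermitian term may split a degenerate level [7, 8], or an imaginary detuning of two wells may exceed their tunnelling amplitude [9, 10]. The mechanism here is different. Two conjugate representations have equal, real effective energies, and their doublet becomes complex only if the tunnelling amplitudes in the two directions differ in sign.

We therefore need the signs of two factorially small quantities in a non-separable problem. The closest rigorous results we know are one-dimensional: the Mathieu gap formula of Harrell [11] and Avron and Simon [12], and its extensions by Djakov and Mityagin [13]. As in [13], we reduce the problem to a 2×2 matrix. We express its off-diagonal entry as a current, following Herring [14]. The effect we find is a form of resonance-assisted tunnelling, which has been studied semiclassically in [15].

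## 2 Heavy quarks on the weight lattice

Label the representation with Dynkin indices $(n_1,n_2)$ by $s=n_1+n_2+2$ and $j=n_1-n_2$. The representations fill the chamber $s\ge|j|+2$ of the lattice $s\equiv j \pmod 2$, and $C_2=Q/12-1$ with $Q=3s^2+j^2$. Put

$$\lambda=2h_F/g^2,\qquad a=12\lambda e^{\beta\mu},\qquad b=12\lambda e^{-\beta\mu}.$$

In the character basis $H=\frac{g^2\beta}{24}(\mathcal H-12)$, where $\mathcal H=K-V$. The operator $K$ multiplies by $Q$, and

$$\begin{aligned}(V\psi)(s,j)={}&a\,[\psi(s,j+2)+\psi(s+1,j-1)+\psi(s-1,j-1)]\\&+b\,[\psi(s,j-2)+\psi(s+1,j+1)+\psi(s-1,j+1)],\end{aligned}$$

with $\psi=0$ on the walls $|j|=s$. Equivalently, ψ is a function on the whole lattice that is antisymmetric under the Weyl reflections in the lines $j=\pm s$ and $s=0$.

The matrix $\mathcal H$ is real and has compact resolvent. Its transpose is obtained by exchanging $a$ and $b$. The transpose also equals $J\mathcal HJ$, where $J$ is the reflection $j\to-j$.

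We study the conjugate pair $k=(r,d)$, $\bar k=(r,-d)$, whose unperturbed energy is $Q_0=3r^2+d^2$. We call the set $s=r+m$ *line $m$*. On this line

$$Q-Q_0=j^2-\kappa_m^2,\qquad \kappa_m^2=d^2-6rm-3m^2 .$$

When $\kappa_1$ and $\kappa_2$ are real and positive, define

$$\theta_l=\frac\pi2\,(d+l-\kappa_l),\qquad l=1,2.$$

Line $l$ contains a point with $Q=Q_0$ exactly when $\theta_l\equiv0\pmod\pi$. A sequence of pairs is called *regular* if $d\to\infty$, $d^2/6r\to Y\in(2,3)$, and both angles converge modulo π to nonzero limits.

Sections 3–7 establish the following splitting formula.

*Along a regular sequence, for large $d$, $\mathcal H$ has exactly two eigenvalues, counted with multiplicity, in the disc*

$$\mathcal D=\{E:|E-Q_0-\delta|\le\delta/10\},\qquad\delta=ab/2d^2 .$$

*There is a real number $E_*\in\mathcal D$ such that both satisfy*

$$(E-E_*)^2=\left[\frac{4(3\lambda)^d}{((d-1)!)^2}\right]^2\big[X(z_+)X(z_-)+o(1)\big],\tag{2}$$

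*where*

$$X(z)=1-\frac{z}{\sin^2\theta_1}+\frac{z^2\cot^2\theta_1}{\sin^2\theta_2},\qquad z_\pm=3\pi^2\lambda\,e^{\pm3\beta\mu}.\tag{3}$$

Setting $X=1$ gives the Mathieu formula of [12], which describes motion along line 0 alone. The other two terms come from lines 1 and 2.

From now on we fix a regular sequence and take $d$ large. Positive constants $c$ and $C$ may depend on λ, βμ and the sequence, but not on $d$ or $E$.

## 3 Isolating a doublet

Other representations may have $Q=Q_0$ by accident. We first show that second-order energy shifts separate them from $k$ and $\bar k$. We work on the whole lattice, using Weyl symmetry to place the starting point of any path in the closed chamber $|j|\le s$.

Since $Y$ is not an integer, $|\kappa_m^2|\ge cd^2$ for all $m\ge-r$. Hence

$$|Q-Q_0|\ge cd^2\quad\text{for } |j|\le cd.\tag{4}$$

A point with $|Q-Q_0|\le d$ therefore has $|j|\ge cd$, and it has $s$ of order $d^2$. A step of $V$ along a line changes $Q$ by $4\pm4j$, which is at least $cd$ in modulus. A step across lines changes it by $4\pm6s\pm2j$, which is at least $cd^2$ in modulus.

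Let Π project on the shell $Q=Q_0$, and let $G=(K-E)^{-1}(1-\Pi)$ for $E\in\mathcal D$. Since $Q\in4\mathbb Z$, we have $\|G\|\le1$. The finite products below have a bounded number of entries in each row and column, so it is enough to estimate their entries. We obtain

$$\Pi V\Pi=0,\qquad GVG,\ GV\Pi,\ \Pi VG=O(d^{-1}).$$

Thus $R_0=\sum_{n\ge0}G(VG)^n$ converges, is uniformly bounded, and inverts $\mathcal H-E$ off the shell. The Schur complement on the shell is $Q_0-E-\Pi VR_0V\Pi$.

Shell points are of two kinds. If $|j|>s/2$, every step changes $Q$ by at least $cd^2$. If $|j|\le s/2$, every path of at most three steps that is not closed changes $Q$ by at least $cd$. Also, a closed path of three steps must leave its line. In both cases it follows that

$$\Pi VGVG=O(d^{-2}),\qquad \Pi VGVGV\Pi=O(d^{-3}).$$

Using $R_0=G+GVG+GVG(1+VR_0)VG$, we conclude that

$$\Pi VR_0V\Pi=\Pi VGV\Pi+O(d^{-3}).$$

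Put $e=E-Q_0$. Two opposite steps that change $Q$ by $4\pm L$ contribute

$$-\frac{2ab\,(4-e)}{L^2-(4-e)^2}$$

to the diagonal of $\Pi VGV\Pi$. The diagonal entry is therefore $-ab/2j^2+O(d^{-4})$.

An off-diagonal entry, joining $k'$ to $k'+w+w'$, can occur only if $|j|>s/2$ at $k'$. The two orders of the steps $w,w'$ have the same weight. Their denominators $Q(k'+w)-E$ and $Q(k'+w')-E$ have modulus at least $cd^2$, while their sum is $O(1)$ because $Q$ is quadratic. The entry is thus $O(d^{-4})$. On the shell points of the chamber, the Schur complement is

$${\rm diag}\left(Q_0+\frac{ab}{2j^2}-E\right)+O(d^{-3}).\tag{5}$$

By regularity, no line $m\ge1$ contains a shell point. A shell point on a line $m\le-1$ has $j^2\ge d^2+6r-3>4d^2/3$, so its diagonal entry in (5) exceeds $\delta/10$ in modulus. Consequently $\mathcal H-E$, with the rows and columns $k,\bar k$ deleted, has an inverse $R$ with $\|R\|=O(d^2)$.

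There is then a unique vector ψ with

$$\psi(k)=1,\qquad\psi(\bar k)=0,\qquad(\mathcal H-E)\psi=\varepsilon\,\delta_k+x\,\delta_{\bar k}.\tag{6}$$

Equation (5) gives

$$\psi=\delta_k+O(d^{-1}),\qquad\varepsilon=Q_0+\delta-E+O(d^{-3}),\qquad x=O(d^{-3}).\tag{7}$$

Let $\tilde x$ be $x$ with $a$ and $b$ exchanged. By the two descriptions of $\mathcal H^T$, the Schur complement on $\{k,\bar k\}$ has both diagonal entries equal to ε and off-diagonal entries $x,\tilde x$. The eigenvalues in $\mathcal D$ are therefore the roots of

$$\varepsilon(E)^2=x(E)\,\tilde x(E).\tag{8}$$

All three functions are analytic, and they are real for real $E$.

Next we express $x$ through the values of ψ near the axis $j=0$. Let χ be the indicator function of $j<0$. The vector $(\mathcal H^T-E)J\psi$ is supported on $\{k,\bar k\}$, where $\chi\psi$ vanishes. Writing a dot for the bilinear pairing, we have

$$x=J\psi\cdot\chi(\mathcal H-E)\psi-J\psi\cdot(\mathcal H-E)\chi\psi=-J\psi\cdot[\chi,V]\psi .$$

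Define the column $\psi_j\in\ell^2(\mathbb Z)$ by $\psi_j(m)=\psi(r+m,j)$ for $m>-r$, using the antisymmetric extension, and by zero for $m\le-r$. Let $e_m$ be the unit vectors of $\ell^2(\mathbb Z)$, and let $(Sv)_m=v_{m+1}+v_{m-1}$. Then

$$\begin{aligned}x={}&-a\,\psi_1\cdot\psi_1-a\,\psi_0\cdot\psi_2-b\,\psi_1\cdot S\psi_0\\&+a\,\psi_0\cdot S\psi_{-1}+b\,\psi_0\cdot\psi_{-2}+b\,\psi_{-1}\cdot\psi_{-1}.\end{aligned}\tag{9}$$

The columns beyond the axis are small. Indeed $\chi\psi=R[\chi,V]\psi$, and the commutator involves only the columns $-2\le j\le1$. With $G_1=(K-E)^{-1}$,

$$R=G_1+G_1VG_1+G_1VRVG_1 .$$

By (4), the block of $R$ between these columns is $O(d^{-2})$. Hence

$$\|\psi_{-1}\|+\|\psi_{-2}\|\le Cd^{-2}\big(\|\psi_0\|+\|\psi_1\|\big).\tag{10}$$

## 4 Tunnelling in the Chebyshev basis

Summing directly over lattice paths from $k$ to the axis involves large cancellations. We avoid them by a change of basis. Throughout Sections 4–6 we assume that $E\in\mathcal D$ satisfies $|\varepsilon(E)|\le4^{-d}$. Put

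$$\gamma=\frac b{\sqrt a},\qquad\mathcal N=\frac{a^{d/2}}{2^{d-2}(d-1)!},\qquad f_j=\frac{a^{j/2}\psi_j}{\mathcal N},\qquad F_i(p)=\sum_{j\ge0}f_{j-i}\frac{p^j}{j!}.$$

The functions $F=F_0$, $F_1$ and $F_2$ are entire, with $F_1'=F$ and $F_2'=F_1$. Let $\kappa^2={\rm diag}(\kappa_m^2)$. On each line $m>-r$, equation (6) becomes

$$\left[(p\partial_p)^2-\partial_p^2-\kappa^2\right]F=\gamma SF'+a^{3/2}SF_1+abF_2+(E-Q_0)F+\Gamma.\tag{11}$$

The term Γ is the transform of the right side of (6). The point $k$ contributes $\varepsilon\,2^{d-2}d^{-1}p^de_0$. The other contributions come from Weyl images of $k$ and $\bar k$ with $j=(3r\pm d)/2\ge cd^2$, and they carry a factor $1/j!$. Hence $\|\Gamma\|\le C2^{-d}$ on $[-1,1]$.

The operator $(p\partial_p)^2-\partial_p^2$ has the Chebyshev polynomials $T_n$ as eigenfunctions, with eigenvalues $n^2$. Expand $F=c_0/2+\sum_{n\ge1}c_nT_n$, so that

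$$c_n=2^{1-n}\sum_{i\ge0}\frac{f_{n+2i}}{4^i\,i!\,(n+i)!}.$$

The vector $c_n$ is supported on the lines $m\equiv n-d\pmod2$. Define

$$\Delta_n=2nc_n,\qquad v_n=\sum_{i>n}\Delta_i,\qquad\Omega=\max_{n\ge0}\|v_n\|.$$

For $n\ge d$ the formula for $c_n$ gives

$$\Delta_n=\left(\frac{\sqrt a}2\right)^{n-d}\frac{(d-1)!}{(n-1)!}\,\big[\psi_n+O(1/n)\big].$$

Together with (7), this shows that

$$\Delta_d=e_0+O(d^{-1}),\qquad\|\Delta_n\|\le(C/d)^{n-d}\ \ (n>d),\qquad v_{d-1}=e_0+O(d^{-1}).\tag{12}$$

The $n$th Chebyshev coefficient of $F'$ is $\Delta_{n+1}+\Delta_{n+3}+\cdots$. On the lines $m>-r$ with $m\equiv n-d$, equation (11) therefore reads

$$(n^2-\kappa^2)\,c_n=\gamma Sv_n+\xi_n,\tag{13}$$

where $\xi_n$ is the $n$th coefficient of the last four terms of (11).

To estimate $\xi_n$, put $\Omega'=\Omega+\|c_0\|$. We have $\|c_n\|\le\Omega/n$ for $n\ge1$. Evaluating $F$ and $F'$ at zero and using (12) gives $\|f_0\|+\|f_1\|\le Cd\,\Omega'$. By (10), $f_{-1}$ and $f_{-2}$ are then $O(\Omega')$.

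For $n\ge1$, the $n$th coefficient of $F_1$ is $(c_{n-1}-c_{n+1})/2n=O(\Omega'/n^2)$. Its zeroth coefficient is $O(\Omega')$ because $F_1(0)=f_{-1}$. The same argument applies to $F_2$. Thus $\|\xi_n\|\le C\Omega'/(1+n)^2$ for $n\le d$.

Equation (13) at $n=0$ now gives $\|c_0\|\le Cd^{-2}\Omega'$. Therefore

$$\|c_0\|\le\frac{C\Omega}{d^2},\qquad\|\xi_n\|\le\frac{C\Omega}{(1+n)^2}\quad(0\le n\le d).\tag{14}$$

Let $\rho_n$ be the diagonal operator with entries $\rho_n(m)=2n/(n^2-\kappa_m^2)$ when $m>-r$ and $m\equiv n-d$, and zero otherwise. We have arrived at the recursion

$$v_{n-1}-v_n=\Delta_n=\gamma\rho_nSv_n+\rho_n\xi_n,\qquad1\le n\le d-1.\tag{15}$$

In this range the only poles that are approached are $\kappa_0=d$, $\kappa_1$ and $\kappa_2$. By regularity, the values of $n$ with the relevant parity stay a fixed distance from them. For $n\le cd$ we have $\|\rho_n\|\le Cn/d^2$. Hence

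$$\sum_n\|\rho_n\|\le C\log d,\qquad\sum_n\frac dn\,\|\rho_n\xi_n\|\le\frac{C\Omega}{d}.\tag{16}$$

## 5 Passage through the resonances

Set $y_n=(d^2-n^2)/6r$. As $n$ decreases from $d$ to 0, $y_n$ increases from 0 to $Y+o(1)$ in steps of size $O(1/d)$. Let $\hat m$ denote multiplication by $m$. We will show that the limit of (15) is

$$\frac{dv}{dy}=\frac\gamma2\,(\hat m-y)^{-1}Sv,\tag{17}$$

with a matching rule at the singular points.

Cut the range of $y$ at $1/2$ and $3/2$, so that each piece contains one singular point $l\in\{0,1,2\}$. On that piece write

$$(\hat m-y)^{-1}S=\frac{N}{l-y}+A(y),\qquad Nv=(Sv)_l\,e_l .$$

The operator $A$ is analytic, and $N^2=0$ because $S$ has no diagonal entries. Substitute $v=(1+\sigma N)\tilde v$, where

$$\sigma(y)=-\frac\gamma2\log|y-l|+t_l\,\mathbf 1_{y>l}.\tag{18}$$

Here $t_0=0$, and $t_1,t_2$ are constants. Equation (17) becomes

$$\tilde v'=\frac\gamma2(1-\sigma N)A(1+\sigma N)\,\tilde v.\tag{19}$$

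Its coefficient is integrable at $l$. We say that $v$ has *jump parameter* $t_l$ if $\tilde v$ is continuous at $l$. Since $Nv=N\tilde v$, the limit $B_l=\lim_{y\to l}(Sv(y))_l$ then exists.

The same substitution works for the recursion. Write $\gamma\rho_nS=\gamma\rho_n(l)N+A_n$, and note that

$$n^2-\kappa_m^2=6r\left(m-y_n+m^2/2r\right).$$

Up to $O(d^{-2})$ in norm, $A_n$ therefore equals $\gamma(y_{n-1}-y_n)A(y_n)$ followed by the projection on the lines $m\equiv n-d$.

Define $\sigma_n$ by $\sigma_{n-1}-\sigma_n=\gamma\rho_n(l)$. Normalize it to agree with (18) at the left end of the piece if $l=1,2$, and at the right end if $l=0$. For every second $n$,

$$\rho_n(l)=\frac1{n-\kappa_l}+\frac1{n+\kappa_l}.$$

Comparison with an integral gives

$$|\sigma_n|\le C+C\left|\log\frac{d}{1+|n-\kappa_l|}\right|.\tag{20}$$

For $l=1,2$, the symmetric sum of $1/(n-\kappa_l)$ over all integers $n\equiv d+l$ is $\frac\pi2\cot\theta_l$. So $\sigma_n-\sigma(y_n)\to0$ away from $y=l$, provided we take

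$$t_l=u\cot\theta_l,\qquad u=\pi\gamma/2,\tag{21}$$

at the limiting angles.

Put $v_n=(1+\sigma_nN)\tilde v_n$. Because $N^2=0$, the pole cancels exactly from (15):

$$\tilde v_{n-1}-\tilde v_n=(1-\sigma_{n-1}N)\big[A_n(1+\sigma_nN)\tilde v_n+\rho_n\xi_n\big].\tag{22}$$

By (20), the norms of the coefficients of $\tilde v_n$ have a bounded sum. The terms with $|y_n-l|<\eta$ contribute $O(\eta\log^2\eta)+o(1)$ to that sum. By (16), the inhomogeneous terms have total norm $O(\Omega\log d/d)$. The initial value is $e_0+O(\log d/d)$, by (12) and because $Ne_0=0$ for $l=0$.

The $\sigma_n$ are bounded where the pieces join. Gronwall's inequality thus gives $\|\tilde v_n\|\le C(1+\Omega\log d/d)$ on all three pieces. Since $\Omega\le C\log d\,\max\|\tilde v_n\|$, it follows that

$$\Omega=O(\log d),\qquad\tilde v_n=O(1),\qquad\sum_n\|\Delta_n\|=O(\log^2d).\tag{23}$$

Where $|y_n-l|\ge\eta$, two successive steps of (22) form a consistent Euler step for (19), because the two parity projections sum to the identity. Let $d\to\infty$ and then $\eta\to0$. We find $\tilde v_n-\tilde v(y_n)\to0$ uniformly, for the solution with $\tilde v(0)=e_0$ and jump parameters (21). In particular,

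$$(Sv_n)_l\to B_l\quad\text{when }n-\kappa_l=o(d).\tag{24}$$

It remains to compute the $B_l$. Clearly $B_0=(Se_0)_0=0$.

Let $U$ be the solution with the same initial value and all jump parameters zero, extended by zero to $y<0$. Let $\alpha_l$ be its value of $B_l$. Equation (17) is invariant under the translation $(\tau v)_m(y)=v_{m-1}(y-1)$. By (18), a jump parameter $t_l$ adds $t_lB_l\,\tau^lU$ to the solution. Hence, for $y<3$,

$$v=U+t_1B_1\,\tau U+t_2B_2\,\tau^2U,\qquad B_1=\alpha_1,\qquad B_2=\alpha_2+t_1\alpha_1^2.\tag{25}$$

We find $\alpha_1$ and $\alpha_2$ by solving (17) exactly. Identify $v$ with $\sum_mv_m\zeta^m$ on $|\zeta|=1$, so that $\hat m=\zeta\partial_\zeta$ and $S=\zeta+\zeta^{-1}$. Let $*$ denote convolution on $y\ge0$, and put

$$\omega(y)=\frac{\zeta}{1-y}-\frac{\zeta^{-1}}{1+y},\qquad\Phi=\sum_{n\ge0}\frac{(\gamma/2)^n}{n!}\,1*\omega^{*n}.$$

The function $1*\omega^{*n}$ is $y^n$ times the integral of $\prod_i\omega(yq_i)$ over the simplex $q_i\ge0$, $\sum q_i\le1$. So Φ is analytic in the plane cut along real $|y|\ge1$.

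The operator $\hat m-y$ is a derivation of the convolution product, and $(\hat m-y)\omega=\zeta+\zeta^{-1}$. Therefore Φ solves (17), with $\Phi(0)=e_0$.

Let $\Phi^\pm$ be its boundary values on the positive axis, from above and below. Continuing $-\frac\gamma2\log(l-y)$ around $l$ shows that they have jump parameters $t_1=t_2=\pm iu$.

The two boundary values of ω differ by $2\pi i\,\zeta\,\delta(y-1)$. Approach the axis along rays from the origin, and recall that convolution is continuous on distributions supported in a half-line. This gives

$$\Phi^+=e^{2iu\tau}\,\Phi^-\tag{26}$$

at non-integer $y$, order by order in γ. Solutions of the linear equation (17) are entire in γ, so (26) holds exactly.

Now insert (25) into (26). The coefficient of $\tau U$ gives $iu\alpha_1=-iu\alpha_1+2iu$, so $\alpha_1=1$. The coefficient of $\tau^2U$ gives

$$iu\alpha_2-u^2=(-iu\alpha_2-u^2)+2u^2-2u^2,$$

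so $\alpha_2=0$. For the jump parameters (21) we conclude that

$$B_0=0,\qquad B_1=1,\qquad B_2=u\cot\theta_1.\tag{27}$$

## 6 The tunnelling amplitude

The current (9) requires $f_j=F^{(j)}(0)$ for $j=0,1,2$. For these values $T_n^{(j)}(0)=n^j\cos\frac{(n-j)\pi}2$. Hence

$$d^{1-j}f_j=\frac12\sum_{n\ge1}\left(\frac nd\right)^{j-1}\cos\frac{(n-j)\pi}2\,\Delta_n+\frac d2\,\delta_{j0}\,c_0.\tag{28}$$

By (12), (14) and (23), the term $c_0$ and the terms $n>d$ contribute $o(1)$. The term $n=d$ contributes $\frac12\cos\frac{(d-j)\pi}2\,e_0+o(1)$. For $n<d$ we insert (15), and (16) shows that $\rho_n\xi_n$ contributes $o(1)$.

What remains is an alternating sum of $\frac\gamma2(n/d)^{j-1}\rho_nSv_n$ over $n\equiv j\pmod2$. An alternating sum is bounded by its largest term plus the total variation of its terms.

On the lines $m\ne0,1,2$, the operator $(n/d)^{j-1}\rho_n$ is $O(d^{-1})$ and has increments $O(d^{-2})$. By (23), these lines together contribute $O(\log^2d/d)$ in norm.

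On line $l\in\{0,1,2\}$, the summand without its sign is $\frac\gamma2\,\phi(n)/(n-\kappa_l)$, where

$$\phi(n)=\left(\frac nd\right)^{j-1}\frac{2n}{n+\kappa_l}\,(Sv_n)_l .$$

The size and total variation of φ are $O(\log^2d)$. So the terms with $|n-\kappa_l|>\sqrt d$ contribute $O(\log^2d/\sqrt d)$.

For $|n-\kappa_l|\le\sqrt d$, the increments of φ are $O(\log d/d)$, because the lines $l\pm1$ have no pole there. We may thus replace φ by its value at the point nearest $\kappa_l$, with total error $O(\log d/\sqrt d)$. By (24), that value is $(\kappa_l/d)^{j-1}B_l+o(1)$.

For $l=0$ the remaining alternating sum is bounded, and $B_0=0$. For $l=1,2$ we use

$$\sum_{i\in\mathbb Z}\frac{(-1)^i}{d+l+2i-\kappa_l}=\frac{\pi}{2\sin\theta_l}.$$

With (27), this gives

$$d^{1-j}f_j=\frac12\sum_{l=0}^2\left(\frac{\kappa_l}d\right)^{j-1}\cos\frac{(d+l-j)\pi}2\;M_l\,e_l+o(1),$$

where

$$M_0=1,\qquad M_1=\frac u{\sin\theta_1},\qquad M_2=\frac{u^2\cot\theta_1}{\sin\theta_2}.$$

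In particular $f_0=O(1/d)$ and $f_1=O(1)$, and (10) gives $f_{-1},f_{-2}=O(d^{-2})$. Only the first two terms of (9) survive:

$$x=-\mathcal N^2\big[f_1\cdot f_1+f_0\cdot f_2+o(1)\big].$$

If $d+l$ is odd, line $l$ contributes $M_l^2/4$ to $f_1\cdot f_1$. If $d+l$ is even, it contributes $-M_l^2/4$ to $f_0\cdot f_2$. Since $u^2=\pi^2b^2/4a=z_-$, we have $M_0^2-M_1^2+M_2^2=X(z_-)$. The same argument applies with $a$ and $b$ exchanged, which leaves ε unchanged. Therefore

$$x=\frac{(-a)^d\,[X(z_-)+o(1)]}{4^{d-1}((d-1)!)^2},\qquad\tilde x=\frac{(-b)^d\,[X(z_+)+o(1)]}{4^{d-1}((d-1)!)^2}.\tag{29}$$

## 7 PT symmetry breaking at μ ≠ 0

By (7) and Rouché's theorem, ε has exactly one zero $E_*$ in $\mathcal D$, which must be real. Likewise (8) has exactly two roots there. All three points lie within $O(d^{-3})$ of the centre of $\mathcal D$.

Near the centre, Cauchy's estimate gives $\varepsilon'=-1+O(1/d)$ and $x',\tilde x'=O(1/d)$. A root $E$ of (8) thus obeys

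$$|\varepsilon(E)|\le|x(E)|+|\tilde x(E)|\le|x(E_*)|+|\tilde x(E_*)|+O(1/d)\,|\varepsilon(E)|.$$

Formula (29) applies at $E_*$, so $|\varepsilon(E)|\le4^{-d}$ for large $d$. Hence (29) also applies at $E$. Substituting it in (8), with $ab=(12\lambda)^2$, proves the splitting formula (2). Both eigenvalues are non-real whenever the limit of $X(z_+)X(z_-)$ is negative.

Now let $\lambda>0$ and $\mu\ne0$. By transposition we may take $\mu>0$, so that $0<z_-<z_+$. We look for angles such that $X$ changes sign between $z_-$ and $z_+$.

Suppose that $\nu,\nu'>0$ satisfy $\nu+\nu'>1$ and $(1-\nu)(1-\nu')\ge0$. Then we can choose

$$\cot^2\theta_1=\nu+\nu'-1,\qquad\sin^2\theta_2=\frac{\nu+\nu'-1}{\nu\nu'},$$

which gives $X(z)=(1-\nu z)(1-\nu'z)$. The following choices place one root inside $(z_-,z_+)$ and the other outside $[z_-,z_+]$:

- If $z_-<1$, take $z_-<1/\nu<\min(1,z_+)$ and $\nu'>1/z_-$.
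- If $z_->1$, take $z_-<1/\nu<z_+$ and $\nu'=1$.
- If $z_-=1$, take $\nu'<1/z_+$ and $\max(1-\nu',1/z_+)<\nu<1$.

By continuity, $X(z_+)X(z_-)<0$ on a closed disc $\mathcal B\subset(0,\pi)^2$ of angles.

It remains to show that many representations have their angles in $\mathcal B$ modulo π. At fixed $d$, the change $r\to r+2$ moves $(\theta_1,\theta_2)$ by

$$\left(\frac{3\pi}{\kappa_1},\frac{6\pi}{\kappa_2}\right)(1+o(1)).$$

This displacement has length of order $1/d$. Its slope tends to the irrational number $2\sqrt3$ as $d^2/6r\to5/2$.

By Kronecker's theorem and compactness, there is a length $L$ such that every segment of that slope and length on the torus meets the disc concentric with $\mathcal B$ and of one third its radius. Restrict $r$ to $|d^2/6r-5/2|\le\eta$. If η is small and $d$ is large, every run of $Cd$ successive allowed values of $r$ follows such a segment closely. It therefore contains at least $cd$ values with angles in $\mathcal B$. Each large $d$ thus supplies at least $cd^2$ such pairs.

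All but finitely many of these pairs give non-real eigenvalues. Otherwise the exceptions would contain a regular sequence contradicting (2).

Different pairs have different $Q_0$. Indeed, if two pairs on one shell have $r'<r$, then $d'^2\ge d^2+6r-3$, and they cannot both lie in our window. Finally, $Q_0$ is of order $d^4$. Summing over $d\le c\Lambda^{1/4}$ gives at least $c\Lambda^{3/4}$ non-real eigenvalues with real part below Λ. At $\mu=0$ the Hamiltonian is Hermitian, so the result of Section 1 is proved.

## 8 What remains of the real spectrum

Although the symmetry is broken, the whole spectrum approaches the real axis at high energy.

*For every real μ, each eigenvalue of $\mathcal H$ with positive real part satisfies*

$$|{\rm Im}\,E|\le\frac{3456\,\lambda^2\cosh^2(3\beta\mu/2)}{\sqrt{{\rm Re}\,E}}.\tag{30}$$

To see this, let ψ be an eigenvector. For large $n$, the eigenvalue equation gives $\sup_{s\ge n}|\psi|\le Cn^{-2}\sup_{s\ge n-1}|\psi|$. So ψ decays faster than any exponential, and we may normalize $\varphi=e^{\beta\mu j/2}\psi$.

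The vector φ is an eigenvector of $K-V_0-W$. Here $V_0$ contains the steps along lines and is Hermitian, while $W$ contains the steps across lines. Their norms obey

$$\|V_0\|\le24\lambda,\qquad\|W\|\le48\lambda\cosh(3\beta\mu/2).$$

With $E_1={\rm Re}\,E$, we have

$$|{\rm Im}\,E|\le|\langle\varphi,W\varphi\rangle|,\qquad\|(K-E_1)\varphi\|\le\|V_0\|+\|W\|.$$

A step from line $s$ to line $s+1$ raises $Q$ to a value $Q'$ with $Q'-Q\ge4s+8\ge2\sqrt Q+8$. It follows that

$$|Q-E_1|+|Q'-E_1|\ge2\sqrt{E_1}.$$

This is immediate if $\sqrt Q\ge\sqrt{E_1}-4$, and otherwise $E_1-Q\ge4\sqrt{E_1}$. Since $W$ has non-negative entries, we can insert this inequality term by term:

$$|\langle\varphi,W\varphi\rangle|\le\frac{\|W\|\,\|(K-E_1)\varphi\|}{\sqrt{E_1}}.$$

This proves (30).

Two standard facts connect our results with the numerical work. First, an eigenvalue that is simple at $\mu=0$ stays real for small μ, because it has no nearby partner with which to form a conjugate pair. Each such level has its own interval of reality. Section 7 shows that no interval serves for all levels.

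Second, for $h_F>0$ the Dyson series of $e^{-L\mathcal H}$, with $L>0$, has only non-negative terms in the character basis. This operator is trace class and has strictly positive entries. By the Perron–Frobenius–Jentzsch theorem [16], it has a simple positive eigenvalue that exceeds all others in modulus. The lowest level of $H$ is therefore real and simple, and the partition function is a sum of positive weights for every μ.

The merging of the two lowest levels described in [2] thus requires $h_F<0$. That is the sign appearing in the 4×4 matrix printed there, and the two signs are distinguished in [3].

## 9 Conclusions

For heavy thermal quarks in two-dimensional SU(3) gauge theory, the classification of [3, 4] is now determined at all couplings. Region I is the line $\mu=0$, region III is empty, and every $\mu\ne0$ lies in region II. No similarity transformation makes the finite-density Hamiltonian Hermitian. The model avoids the sign problem through positivity in the character basis, which holds even though PT symmetry is broken.

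The complex pairs constructed here lie high in the spectrum and have factorially small imaginary parts, so small truncations cannot detect them.

We have not treated larger gauge groups. We also leave open whether the full spectrum can be real for $h_F<0$, which corresponds to periodic quarks. For that sign $z_\pm<0$ and $X(z_\pm)>0$, so the sign change used in Section 7 does not occur.
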